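\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\arraystretch}{1.3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lb}[1]{\ensuremath{\langle #1\rangle}}
\newcommand{\ti}[3]{[#1\ #2\ #3]}

\title{On few-class $Q$-polynomial association schemes:\\
nonexistence without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilyuk, Vidali and Williford excluded $132$ feasible Krein arrays
of $Q$-polynomial association schemes by integer programming.
We give a proof of their theorem that can be checked by hand.
The $103$ arrays with four or five classes fail two divisibility conditions,
and the $29$ arrays with three classes are excluded
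by short arguments based on two identities and positive semidefiniteness.
\end{abstract}

\section{Introduction}

The Krein array of a $Q$-polynomial association scheme determines
all its parameters, but few conditions are known
for deciding whether a given array belongs to a scheme.
Gavrilyuk, Vidali and Williford~\cite[Theorem~4.3]{GVW} showed
that $132$ arrays from Williford's tables do not:
$29$ primitive arrays with $3$ classes,
and $92$ and $11$ $Q$-bipartite arrays with $4$ and $5$ classes, respectively.
Following Coolsaet and Juri\v{s}i\'c~\cite{CJ},
they attach to a $D$-class array systems of linear equations
in $D^3$ triple intersection numbers.
In $130$ cases a solver reports that some system
has no nonnegative integral solution.
In the other two, the solutions are listed by computer
and compared by double counting.
We know of no other proof of the whole theorem.

Our aim is to prove the theorem without solving these systems.
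For a $Q$-bipartite scheme, represented in its first eigenspace,
the common neighbours of two vertices add up
to a multiple of the sum of those two vertices.
Integrality of the multiplier excludes all $103$ $Q$-bipartite arrays,
and for $87$ of them it is enough to look at the array
and at the number of vertices modulo $4$.
The primitive arrays still need a division into cases:
we treat five groups and two single arrays.
The only numerical input consists of ordinary parameters of the schemes.
These are printed below and can be checked by substitution.

The tools are classical, and we include their short proofs.
Lemma~\ref{lem:krein} is due to Cameron, Goethals and Seidel~\cite{CGS},
and Lemma~\ref{lem:bal} consists of Terwilliger's balanced
and strongly balanced set conditions~\cite{T87,T88}.
The identities behind Proposition~\ref{prop:local}(ii)
and equation~\eqref{eq:design} express that a subconstituent
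is a spherical $2$-design, as shown by Suda~\cite[Lemma~4.2]{S}.
The description of the eigenvalues with which the proof of
Proposition~\ref{prop:four} begins belongs to the known theory
of $4$-class $Q$-bipartite schemes, see~\cite{MMW} and~\cite[Chapter~5]{K}.
Eigenvalues of local graphs have been used to exclude
$Q$-polynomial distance-regular graphs,
recently by Gavrilyuk and Vidali~\cite{GV}.
In most of the primitive cases, our choice of a triple of vertices
is taken from~\cite[Table~1]{GVW}.

Section~\ref{sec:prelim} fixes the notation and proves the two lemmas,
Section~\ref{sec:tables} lists the parameters,
and Section~\ref{sec:nonex} states and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Association schemes}

We use the basic theory in~\cite[Chapter~2]{BCN}.
Let $(X,\{R_i\}_{i=0}^D)$, $D\ge3$, be a symmetric association scheme
on $n$ vertices, with adjacency matrices $A_i$, valencies $n_i$
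and intersection numbers $p^k_{ij}$.
Put $R_i(x)=\{w:(x,w)\in R_i\}$.
The words \emph{adjacent}, \emph{neighbour} and \emph{edge} refer to $R_1$.
The primitive idempotent $E_j$ projects onto a space $V_j$
of functions on $X$, of dimension $m_j$, where $V_0$ consists of the constants.
The eigenmatrices and Krein parameters are given by
\[
A_i=\sum_jP_{ji}E_j,\qquad nE_j=\sum_iQ_{ij}A_i,\qquad
n\,E_i\circ E_j=\sum_kq^k_{ij}E_k,
\]
and $P_{ji}=n_iQ_{ij}/m_j$.

Throughout, the scheme is $Q$-polynomial with Krein array
$\{b_0^*,\dots,b_{D-1}^*;c_1^*,\dots,c_D^*\}$.
Thus $q^i_{1j}=0$ for $|i-j|>1$,
while $b_i^*=q^i_{1,i+1}$ and $c_i^*=q^i_{1,i-1}$ are positive.
We write $m=m_1=b_0^*$ and $a_i^*=q^i_{1i}=m-b_i^*-c_i^*$,
where $b_D^*=c_0^*=0$.
The scheme is \emph{$Q$-bipartite} if all $a_i^*$ vanish.
The numbers $\theta_i=Q_{i1}$ are distinct,
and the rows of $Q$ are the solutions of
\begin{equation}\label{eq:rec}
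Q_{i0}=1,\qquad
\theta_iQ_{ij}=b^*_{j-1}Q_{i,j-1}+a_j^*Q_{ij}+c^*_{j+1}Q_{i,j+1}
\quad(0\le j\le D),
\end{equation}
with out-of-range terms omitted.
Unless stated otherwise, $m=\theta_0>\theta_1>\dots>\theta_D$.
The row sums of $E_\ell$ and the entries of $A_iE_\ell=P_{\ell i}E_\ell$ give
\begin{equation}\label{eq:par}
\sum_jn_jQ_{j\ell}=n\delta_{\ell0},\qquad
\sum_jp^k_{ij}Q_{j\ell}=\frac{n_iQ_{i\ell}Q_{k\ell}}{m_\ell}.
\end{equation}

For a matrix $M$, let $M_x$ denote the function $w\mapsto M(x,w)$.
Put $G=nE_1$ and $\hat x=G_x/\sqrt n\in V_1$.
Then $\langle\hat x,\hat y\rangle=G(x,y)=\theta_i$ for $(x,y)\in R_i$,
and $\langle v,\hat x\rangle=\sqrt n\,v(x)$ for $v\in V_1$.

\subsection{Triple intersection numbers}

Once vertices $x,y,z$ have been chosen, we write
$\ti ijk=|R_i(x)\cap R_j(y)\cap R_k(z)|$.
For a function $f$ on $X$, we abbreviate $\sum_{w\in X}f(w)$ to $\sum f$.

\begin{lemma}[\cite{CGS}]\label{lem:krein}
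If $q^k_{ij}=0$, then $\sum fgh=0$
for all $f\in V_i$, $g\in V_j$ and $h\in V_k$.
\end{lemma}

\begin{proof}
The rows of $E_i$ span $V_i$, and idempotence gives
\[
\sum_{x,y,z}\Bigl(\sum (E_i)_x(E_j)_y(E_k)_z\Bigr)^2
=\operatorname{Tr}\bigl((E_i\circ E_j)E_k\bigr)=m_kq^k_{ij}/n.\qedhere
\]
\end{proof}

\begin{lemma}[\cite{T87,T88}]\label{lem:bal}
Let $(y,z)\in R_k$ with $\theta_k\ne\pm m$,
and let $S_{ij}$ be the sum of the vectors $\hat w$
with $w\in R_i(y)\cap R_j(z)$. Then
\begin{equation}\label{eq:bal}
S_{ij}-S_{ji}=p^k_{ij}\,\frac{\theta_i-\theta_j}{m-\theta_k}\,(\hat y-\hat z).
\end{equation}
If the scheme is $Q$-bipartite, then also
\begin{equation}\label{eq:strong}
S_{11}=\gamma_k(\hat y+\hat z),\qquad\text{where}\quad
\gamma_k=\frac{p^k_{11}\theta_1}{m+\theta_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in V_1$ satisfy $v(y)=v(z)=0$, and consider the bilinear form
$F(M,N)=\sum M_yN_zv$ on the span of the $E_i$.
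The matrix with entries $f_{ij}=F(E_i,E_j)$ is tridiagonal
by Lemma~\ref{lem:krein}.
Its row and column sums vanish, because $\sum_jE_j=I$ and $v(y)=v(z)=0$.
Subtracting the total of columns $0,\dots,i$ from that of rows $0,\dots,i$
gives $f_{i,i+1}=f_{i+1,i}$, so $F$ is symmetric.
In the $Q$-bipartite case also $f_{ii}=0$,
and the row sums give $f_{01}=f_{12}=\dots=0$ in turn, so $F=0$.

Now $\langle v,S_{ij}\rangle=\sqrt n\,F(A_i,A_j)$,
and $v$ is an arbitrary vector of $V_1$ orthogonal to $\hat y$ and $\hat z$.
Hence the left sides of \eqref{eq:bal} and \eqref{eq:strong}
lie in the span of $\hat y$ and $\hat z$.
In each equation, the two sides have the same inner products
with $\hat y$ and with $\hat z$.
\end{proof}

When $D=3$, we put $K=nE_3$ and denote its entries by $e_i=Q_{i3}$.
For a real number $c$, the functions $G_y-c$ and $G_z-c$ lie in $V_0+V_1$.
So Lemma~\ref{lem:krein}, together with $G^2=nG$ and $GJ=0$,
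shows that for all $x,y,z$,
\begin{equation}\label{eq:phi}
\varphi=(G_y-c)(G_z-c)\quad\text{satisfies}\quad
\sum K_x\varphi=0,\qquad \sum\varphi=n\bigl(G(y,z)+c^2\bigr).
\end{equation}
Since $K$ is positive semidefinite,
none of its principal submatrices has all row sums negative.
We refer to this as \emph{Delsarte's inequality}~\cite{D}.

\section{Tables of parameters}\label{sec:tables}

As in~\cite{GVW}, an array is labelled by \lb{n,m}.
Table~\ref{tab:three} contains the $29$ arrays of~\cite[Table~1]{GVW},
grouped by the argument that excludes them.
To check a line, substitute the rows
$(1,\theta_i,-1-\theta_i-e_i,e_i)$, $1\le i\le3$, of $Q$ into \eqref{eq:rec},
and use $e_0=m_3=b_0^*b_1^*b_2^*/(c_2^*c_3^*)$.
The valencies and intersection numbers are then determined
by \eqref{eq:par} with $\ell=0,1,3$.
For example, the last entry for \lb{324,19} is confirmed by
\[
5+45+26=76,\qquad
35-45-130=\tfrac{76\cdot7\cdot(-5)}{19},\qquad
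-50+360-260=\tfrac{76\cdot(-10)^2}{152}.
\]

\begin{table}[tp]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.55}
$\begin{array}{ccccccc}
&\text{Label}&\text{Krein array}&\theta_1,\theta_2,\theta_3
&e_0,e_1,e_2,e_3&n_1,n_2,n_3&p^3_{11},p^3_{12},p^3_{13}\\ \hline
\mathrm A&\lb{324,17}&\{17,16,10;1,2,8\}&5,-1,-7&170,-10,8,-10&102,170,51\\
&\lb{1134,49}&\{49,48,\frac{644}{75};1,\frac{196}{75},42\}
 &7,-\frac75,-\frac{49}5&184,-8,\frac{92}5,-\frac{46}5&483,350,300\\
&\lb{2106,65}&\{65,64,\frac{676}{25};1,\frac{104}{25},26\}
 &\frac{91}5,\frac{13}5,-13&1040,-\frac{416}5,\frac{52}5,-13&125,1500,480\\
&\lb{2500,49}&\{49,48,26;1,2,24\}&9,-1,-11&1274,-26,24,-26&735,1274,490\\
\hline
\mathrm B&\lb{1080,83}&\{83,54,21;1,6,63\}&29,-1,-7&249,-21,9,-21&83,747,249\\
&\lb{1470,104}&\{104,70,25;1,7,80\}&34,-1,-8&325,-25,10,-25&104,1040,325\\
&\lb{2016,195}&\{195,160,28;1,20,168\}&35,-1,-21&260,-28,8,-28&195,1560,260\\
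&\lb{2640,203}&\{203,160,34;1,16,170\}&43,-1,-17&406,-34,10,-34&203,2030,406\\
&\lb{2197,126}&\{126,90,10;1,6,105\}&9,-4,35&180,50,-2,-15&126,1890,180\\
\hline
\mathrm C&\lb{540,33}&\{33,20,\frac{63}5;1,\frac{12}5,15\}
 &15,3,-3&231,-21,21,-3&55,99,385&2,9,44\\
&\lb{1680,69}&\{69,42,7;1,2,63\}&27,-1,-3&161,-7,21,-7&138,414,1127&6,36,96\\
&\lb{2185,114}
 &\{114,\frac{4761}{65},\frac{58121}{1521};1,\frac{11799}{1690},\frac{6118}{117}\}
 &\frac{608}{13},\frac{171}{13},-\frac{95}{26}
 &874,-\frac{3059}{39},\frac{6118}{117},-\frac{437}{117}&78,234,1872&1,7,70\\
&\lb{2197,36}&\{36,\frac{45}2,\frac{45}2;1,\frac32,\frac{15}2\}
 &\frac{33}2,\frac72,-3&1620,-\frac{75}2,\frac{81}2,-5&216,360,1620&8,30,178\\
&\lb{2376,95}&\{95,63,12;1,3,84\}&32,-1,-4&285,-12,21,-12&190,855,1330&8,72,110\\
\hline
\mathrm D&\lb{1000,37}&\{37,24,14;1,2,12\}&17,7,-3&518,-42,28,-2&74,148,777&2,8,64\\
&\lb{1015,28}
 &\{28,\frac{2523}{130},\frac{4263}{338};1,\frac{1218}{845},\frac{203}{26}\}
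 &\frac{161}{13},\frac{119}{26},-\frac{42}{13}
 &609,-\frac{1827}{52},\frac{609}{26},-\frac{203}{78}&104,208,702&4,16,84\\
\hline
\mathrm E&\lb{324,19}&\{19,\frac{128}9,10;1,\frac{16}9,10\}
 &7,-1,-5&152,-10,8,-10&76,171,76&5,45,26\\
&\lb{441,20}&\{20,\frac{378}{25},12;1,\frac{42}{25},9\}
 &\frac{37}5,-1,-\frac{26}5&240,-12,9,-12&100,240,100&6,60,34\\
&\lb{540,35}&\{35,\frac{243}{10},\frac{27}2;1,\frac{27}{10},\frac{45}2\}
 &\frac{25}2,-1,-\frac{11}2&189,-\frac{27}2,9,-\frac{27}2&84,315,140&3,54,27\\
&\lb{576,23}&\{23,\frac{432}{25},15;1,\frac{48}{25},9\}
 &\frac{43}5,-1,-\frac{29}5&345,-15,9,-15&115,345,115&4,75,36\\
&\lb{729,26}&\{26,\frac{486}{25},18;1,\frac{54}{25},9\}
 &\frac{49}5,-1,-\frac{32}5&468,-18,9,-18&130,468,130&2,90,38\\
&\lb{1189,40}&\{40,\frac{5043}{203},\frac{123}7;1,\frac{615}{406},\frac{164}7\}
 &\frac{116}7,-1,-\frac{55}{14}&492,-\frac{123}7,\frac{82}5,-\frac{123}7
 &140,600,448&5,75,60\\
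&\lb{1548,35}&\{35,\frac{2187}{86},\frac{45}2;1,\frac{135}{86},\frac{27}2\}
 &\frac{25}2,-1,-\frac{11}2&945,-\frac{45}2,\frac{81}5,-\frac{45}2
 &252,875,420&12,150,90\\
&\lb{1702,45}&\{45,\frac{4761}{148},\frac{115}4;1,\frac{345}{148},\frac{69}4\}
 &\frac{65}4,-1,-\frac{27}4&1035,-\frac{115}4,\frac{69}5,-\frac{115}4
 &216,1125,360&3,150,63\\
&\lb{1944,29}&\{29,22,25;1,2,5\}&11,-1,-7&1595,-25,11,-25&319,1305,319&2,225,92\\
&\lb{2304,47}&\{47,\frac{135}4,33;1,\frac94,15\}
 &17,-1,-7&1551,-33,15,-33&282,1551,470&3,198,81\\
&\lb{2401,48}&\{48,30,29;1,\frac32,20\}
 &20,-1,-\frac92&1392,-29,20,-29&240,1392,768&5,145,90\\
\hline
&\lb{91,12}&\{12,\frac{338}{35},\frac{39}{25};1,\frac{312}{175},\frac{39}5\}
 &\frac{21}5,\frac85,-\frac{18}5&13,-\frac{26}5,\frac{39}{10},-\frac{13}{20}
 &20,30,40\\
&\lb{225,24}&\{24,20,\frac{36}{11};1,\frac{30}{11},24\}
 &\theta_+,\theta_-,-6&24,\theta_-,\theta_+,-6&88,88,48
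\end{array}$
\caption{The $3$-class arrays.
Here $\theta_\pm=\frac32\pm\frac{15}2\sqrt{3/11}$.
For \lb{2197,126}, the relations are ordered so that $P=Q$.}
\label{tab:three}
\end{table}

The $92$ arrays of~\cite[Table~2]{GVW} all have the form
\begin{equation}\label{eq:four}
\{m,\,m-1,\,m-c,\,b;\ 1,\,c,\,m-b,\,m\},\qquad b>1,
\end{equation}
where $b$ and $c$ are rational numbers with odd denominators.
Their labels show that $n\equiv2\pmod4$,
except for the five arrays in Table~\ref{tab:four}.
We need nothing else about the other $87$.

\begin{table}[tp]
\centering\small
$\begin{array}{c|ccccc}
\text{Label}&\lb{200,12}&\lb{2060,50}&\lb{4464,24}&\lb{5480,100}&\lb{8120,100}\\
\hline
b,\ c&\frac{36}{11},\frac{44}{25}&\frac{110}7,\frac{350}{103}
&\frac{488}{23},\frac{184}{93}&\frac{140}3,\frac{900}{137}
&\frac{620}{11},\frac{1100}{203}\\
\theta_1=\sqrt{m+c(b-1)}&4&10&8&20&20\\
n/\theta_1&50&206&558&274&406
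\end{array}$
\caption{The $4$-class arrays with $n$ divisible by $4$.}
\label{tab:four}
\end{table}

Five of the $11$ arrays of~\cite[Table~3]{GVW} are shown in
Table~\ref{tab:five}, with the eigenvalues $P_{j1}$ of $A_1$
and their multiplicities $m_j$. These data can be checked from
\[
m_jb_j^*=m_{j+1}c_{j+1}^*,\quad
\theta_1P_{j1}=c_j^*P_{j-1,1}+b_j^*P_{j+1,1},\quad
\operatorname{Tr}A_1^2=nn_1,\quad \operatorname{Tr}A_1^3=nn_1p^1_{11}.
\]
The other six are obtained by taking $r=7,11,15,19,23,27$
and $m=(r^2+1)/2$ in
\begin{equation}\label{eq:five}
\Bigl\{m,\,m-1,\,\frac{2m^2}{r(r+1)},\,\frac{m(r-1)}{2r},\,\frac mr;\
1,\,\frac{m(r-1)}{r(r+1)},\,\frac{m(r+1)}{2r},\,\frac{m(r-1)}r,\,m\Bigr\}.
\end{equation}
For this array, $\theta_1=m/\sqrt r$, and $A_1$ has the eigenvalues
\[
r(r+1),\quad (r+1)\sqrt r,\quad r-1,\quad 0,\quad -r-1,\quad -(r+1)\sqrt r
\]
with multiplicities $1$, $m$, $r(r+1)^2/2$, $2rm$, $rm$, $m$.
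Thus $p^1_{11}=(r-1)/2$ and $\gamma_1=(\sqrt r-1)/2$.

\begin{table}[tp]
\centering\small
$\begin{array}{ccccc}
\text{Label}&\text{Krein array and spectrum of }A_1&\theta_1&p^1_{11}&\gamma_1\\
\hline
\lb{576,21}&\{21,20,18,\frac{21}2,\frac{27}7;1,3,\frac{21}2,\frac{120}7,21\}
&9&5&\frac32\\
&42^1,\ 18^{21},\ 6^{140},\ 0^{240},\ (-6)^{147},\ (-14)^{27}\\ \hline
\lb{2000,25}&\{25,24,\frac{625}{27},\frac{50}3,\frac{25}9;
1,\frac{50}{27},\frac{25}3,\frac{200}9,25\}&\frac{25}3&70&\frac{35}2\\
&270^1,\ 90^{25},\ 20^{324},\ 0^{900},\ (-10)^{675},\ (-30)^{75}\\ \hline
\lb{2400,22}&\{22,21,20,\frac{88}5,\frac{32}{11};1,2,\frac{22}5,\frac{210}{11},22\}
&8&113&\frac{452}{15}\\
&352^1,\ 128^{22},\ 32^{231},\ 0^{1050},\ (-8)^{968},\ (-22)^{128}\\ \hline
\lb{37752,121}&\{121,120,\frac{14641}{125},\frac{484}5,\frac{121}{25};
1,\frac{484}{125},\frac{121}5,\frac{2904}{25},121\}&\frac{121}5&572&\frac{286}3\\
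&3250^1,\ 650^{121},\ 104^{3750},\ 0^{18150},\ (-26)^{15125},\ (-130)^{605}\\ \hline
\lb{47040,116}&\{116,115,112,\frac{696}7,\frac{144}{29};
1,4,\frac{116}7,\frac{3220}{29},116\}&24&794&\frac{4764}{35}\\
&4176^1,\ 864^{116},\ 144^{3335},\ 0^{22540},\ (-24)^{20184},\ (-116)^{864}
\end{array}$
\caption{The $5$-class arrays not of the form \eqref{eq:five}.}
\label{tab:five}
\end{table}

\section{Nonexistence results}\label{sec:nonex}

By Section~\ref{sec:tables}, the following statement covers
all $132$ arrays of~\cite[Theorem~4.3]{GVW}.

\begin{theorem}\label{thm:main}
None of the following is the Krein array
of a $Q$-polynomial association scheme:
\begin{itemize}
\item[(a)] an array in Table~\ref{tab:five},
or an array \eqref{eq:five} with $r\equiv3\pmod4$;
\item[(b)] an array \eqref{eq:four} which is in Table~\ref{tab:four},
or for which $n\equiv2\pmod4$ and $b,c$ are rational with odd denominators;
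\item[(c)] an array in Table~\ref{tab:three}.
\end{itemize}
\end{theorem}

\subsection{Divisibility conditions}

\begin{proposition}\label{prop:local}
{\rm(i)} In a $Q$-bipartite scheme,
$\gamma_1=p^1_{11}\theta_1/(m+\theta_1)$ is an algebraic integer.

{\rm(ii)} Suppose that $a_1^*=0$ and that all $\theta_i-\theta_1$
$(0\le i\le D)$ are integer multiples of $d>0$.
Then $\beta/d$ is an algebraic integer,
where $\beta=n_1(m^2-\theta_1^2)/(m(m-1))$.
\end{proposition}

\begin{proof}
Fix $z\in X$. As $\theta_1\ne\pm m$, some $v\in V_1$ with $v(z)=0$
has a nonzero restriction $v'$ to $R_1(z)$.

(i) For $y\in R_1(z)$, the inner product of \eqref{eq:strong} with $v$ gives
$\sum_{w\in R_1(y)\cap R_1(z)}v(w)=\gamma_1v(y)$.
So $\gamma_1$ is an eigenvalue of the graph induced on $R_1(z)$.

(ii) By Lemma~\ref{lem:krein}, the function $G_yv$ lies in $V_0+V_2$.
It has mean value $v(y)$ and vanishes at $z$.
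Applying $A_1$ to it and evaluating at $z$, we get
\[
\sum_{w\in R_1(z)}G(y,w)v(w)=(n_1-P_{21})v(y)=\beta v(y),
\]
since $P_{21}=n_1(\theta_1^2-m)/(m(m-1))$.
Also $\sum_{w\in R_1(z)}v(w)=P_{11}v(z)=0$.
So $v'$ is an eigenvector, with eigenvalue $\beta/d$,
of a principal submatrix of the integer matrix $(G-\theta_1J)/d$.
\end{proof}

\begin{proposition}\label{prop:four}
If a scheme has Krein array \eqref{eq:four} and $n\ne4m$,
then $\theta_1^2=m+c(b-1)$, and $n/\theta_1$ is an integer divisible by $4$.
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, the $\theta_i$ are $m,\theta,0,-\theta,-m$
with $\theta^2=m+c(b-1)$, and $Q_{4j}=(-1)^jm_j$.
So $R_4$ pairs each vector $\hat x$ with $-\hat x$,
we have $A_3=A_1A_4$, and $A_4$ acts on $V_j$ as $(-1)^j$.
With $\alpha=m/\theta>1$,
\[
G=\theta(\alpha I+A_1)(I-A_4),\qquad
G\circ G=\theta^2(\alpha^2I+A_1)(I+A_4).
\]
Now $G$ acts as $n$ on $V_1$ and as $0$ on $V_3$,
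and $G\circ G$ acts as $0$ on $V_4$.
Hence the eigenvalues of $A_1$ on $V_1,V_3,V_4$ are
$u=n/(2\theta)-\alpha$, $-\alpha$ and $-\alpha^2$.
Its eigenvalue on $V_2$ is $\rho=n_1Q_{12}/m_2=n_1(b-1)/m_2>0$.

Write $p_k=p^k_{11}$, so that $A_1^2=n_1I+p_1A_1+p_2A_2+p_3A_3$,
where $A_2=J-(I+A_1)(I+A_4)$.
On $V_1+V_3$ this is a quadratic equation for $A_1$ with roots $u,-\alpha$,
and on $V_2+V_4$ it is one with roots $\rho,-\alpha^2$. Therefore
\begin{equation}\label{eq:vieta}
n_1=u\alpha,\quad p_1-p_3=u-\alpha,\quad
n_1-2p_2=\rho\alpha^2,\quad p_1+p_3-2p_2=\rho-\alpha^2.
\end{equation}
As $u-\alpha=\alpha(n-4m)/(2m)$ is an integer and $n\neq 4m$,
the eigenvalue $-\alpha$ is rational.
So $\alpha$ is an integer, and then so are $u$ and $\rho$.

Both $p^1_{12}=n_1-1-p_1-p_3=(\rho+1)(\alpha^2-1)$
and $p^2_{12}=n_1-2p_2=\rho\alpha^2$ are positive.
For $k=1,2$ and $(y,z)\in R_k$, we may thus choose $x\in R_1(y)\cap R_2(z)$.
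By \eqref{eq:strong}, $\langle\hat x,S_{11}\rangle=\gamma_k\theta$.
No summand $\hat w$ of $S_{11}$ equals $\pm\hat x$, because $\hat x\perp\hat z$,
so each contributes $0$ or $\pm\theta$.
Hence $\gamma_1=p_1/(\alpha+1)$ and $\gamma_2=p_2/\alpha$ are integers.
From \eqref{eq:vieta},
\[
2\gamma_1=u-\alpha-\rho(\alpha-1),\qquad 2\gamma_2=u-\rho\alpha.
\]
The first equation for odd $\alpha$, and the second for even $\alpha$,
shows that $u+\alpha=n/(2\theta)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
The rational numbers $\gamma_1$ in Table~\ref{tab:five} are not integers.
For \eqref{eq:five} with $r\equiv3\pmod4$,
the minimal polynomial $t^2+t-(r-1)/4$ of $\gamma_1$ is not integral.
So (a) follows from Proposition~\ref{prop:local}(i).

In (b) we have $n\ne4m$, so Proposition~\ref{prop:four} gives
$n^2=16N^2\theta_1^2$ for an integer $N$.
Since $\theta_1^2=m+c(b-1)$ has an odd denominator, $4$ divides $n$.
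This leaves the arrays of Table~\ref{tab:four},
and for these $n/\theta_1\equiv2\pmod4$.
\end{proof}

\subsection{Primitive schemes with three classes}

We now prove Theorem~\ref{thm:main}(c),
assuming in each case that a scheme exists.

\medskip\noindent{\bf Group A.}
Here $a_1^*=0$. In the order of Table~\ref{tab:three},
Proposition~\ref{prop:local}(ii) applies with $d=6,\frac{42}5,\frac{78}5,10$
and $\beta=99,483,117,725$.
But then $\beta/d=\frac{33}2,\frac{115}2,\frac{15}2,\frac{145}2$.

\medskip\noindent{\bf Group B.}
Here $P=Q$, so $(X,R_1)$ is a distance-regular graph
whose intersection array is the Krein array,
and $R_i$ is its distance-$i$ relation.
Let $y,z$ be distinct nonadjacent neighbours of $x$,
and put $\xi=\ti111$ and $\eta=\ti333$. Note that $\xi\le c_2^*-1$.
Take $c=\theta_2$ in \eqref{eq:phi}.
Then $\varphi$ vanishes on $R_2(y)\cup R_2(z)$,
so by the triangle inequality, $\sum(K_x-e_2)\varphi=-e_2\sum\varphi$ reads
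\[
(\theta_1-\theta_2)^2\bigl(e_0-e_2+(e_1-e_2)\xi\bigr)
+(\theta_3-\theta_2)^2(e_3-e_2)\eta=-e_2n\theta_2(\theta_2+1).
\]
For the five arrays, in order, this is
\[
25\xi+\eta=200,\quad 25\xi+\eta=225,\quad 25\eta=81(7-\xi),\quad
16\eta=121(9-\xi),\quad 4\xi=10+9\eta.
\]
The last equation gives $\xi\equiv7\pmod9$, although $\xi\le5$.

For the other four, fix $x$ and $w\in R_3(x)$.
The third and fourth equations force $\eta=0$ for all choices of $y,z$.
So $x$ and its $a_3^*$ neighbours in $R_3(w)$ form a clique,
where $a_3^*=27$ or $33$.
On this clique $K$ has row sums $e_0+a_3^*e_1<0$,
contrary to Delsarte's inequality.

In the first two cases, $a_3^*>0$ and $c_3^*>a_1^*$.
So we can choose $y\in R_1(x)\cap R_3(w)$,
and then $z\in R_1(x)\cap R_2(w)$ not adjacent to $y$.
The vertex $w$ shows that $\eta<p^1_{33}=n_3a_3^*/n_1$, which is $60$ or $75$.
Thus $25\xi+\eta<185$ or $25\xi+\eta<225$, respectively, a contradiction.

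\medskip
In Groups C, D and E we have $p^3_{11}>0$, and we consider triples with
\begin{equation}\label{eq:triple}
(x,y),(x,z)\in R_1,\qquad (y,z)\in R_3.
\end{equation}

\noindent{\bf Group C.}
Take $c=\theta_3$ in \eqref{eq:phi}, so that $\varphi\ge0$.
As $e_1<0$ is the least entry of $K$,
we have $(e_0-e_1)\varphi(x)\le\sum(K_x-e_1)\varphi=-e_1\sum\varphi$. That is,
\[
1-\frac{e_0}{e_1}\le\frac{n\theta_3(\theta_3+1)}{(\theta_1-\theta_3)^2}.
\]
This fails for all five arrays:
the left sides are $12,24,\frac{85}7,\frac{221}5,\frac{99}4$,
and the right sides are $10,\frac{56}5,\frac{25}3,\frac{104}3,22$.

\medskip
For Groups D and E, put $H=(G-\theta_2J)/(\theta_2-\theta_3)$,
and denote its entries on $R_0,\dots,R_3$ by $s,a,0,-1$.
The sets $C=R_1(x)\cap R_3(z)$ and $R_3(x)\cap R_1(z)$ both have size
$p=p^1_{13}=n_3p^3_{11}/n_1$, and $y\in C$. Hence
\begin{equation}\label{eq:size}
\ti113+\ti133\le p-1,\qquad \ti331\le p.
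\end{equation}
Apply \eqref{eq:bal} to these two sets
and take the inner product with $\hat y$.
As the sets have equal size, $G$ may be replaced by $H$, and we obtain
\begin{equation}\label{eq:B}
a\ti113+\ti331=B+\ti133+a\ti311,\qquad\text{where}\quad
B=\frac{p(a+1)^2}{s-a}-s.
\end{equation}

\noindent{\bf Group D.}
Here $s=3$, $a=1$, and $p=21$ or $27$.
So $B=2p-3$, and \eqref{eq:size} and \eqref{eq:B} give $\ti113\ge p-3$.
In other words, every $y\in C$ has at least $p-3$ neighbours in $C$.
The row sums of $K$ on $C$ are then at most $e_0+(p-3)e_1+2e_2$,
which is $-182$ or $-\frac{2436}{13}$.
This contradicts Delsarte's inequality.

\medskip\noindent{\bf Group E.}
Here $\theta_2=-1$ and $K=e_1J+(e_0-e_1)I+(e_2-e_1)A_2$.
Put $\sigma=(e_0-e_1)/(e_2-e_1)$.
By \eqref{eq:phi} with $c=-1$, there is a constant $\tau$ such that
\begin{equation}\label{eq:design}
\sum_{w\in R_2(x)}H(y,w)H(z,w)=\tau H(y,z)-\sigma H(x,y)H(x,z)
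\end{equation}
for all $x,y,z\in X$. Setting $x=y=z$ shows that $\tau=\sigma s$.
For a triple \eqref{eq:triple}, we keep only the negative terms on the left
and find $a(\ti213+\ti231)\ge\sigma(s+a^2)$. On the other hand,
\[
(\ti113+\ti331)+(\ti131+\ti313)+(\ti213+\ti231)=2p^3_{13}.
\]
Exchanging $y$ and $z$ exchanges the first two brackets, so we may assume that
\begin{equation}\label{eq:U}
\ti113+\ti331\le U:=\Bigl\lfloor p^3_{13}-\frac{\sigma(s+a^2)}{2a}\Bigr\rfloor.
\end{equation}
Thus $U\ge0$, and \eqref{eq:size} and \eqref{eq:B} give
$B\le B':=U+(a-1)\min(U,p-1)$. The values are as follows.
\[
\begin{array}{c|cccccc|ccccc}
n&729&1189&1702&1944&2304&2401&324&441&540&576&1548\\ \hline
s,a&5,2&14,6&8,3&5,2&8,3&14,6&5,2&5,2&8,3&5,2&8,3\\
\sigma&18&15&25&45&33&29&9&12&9&15&25\\
U&-3&-3&-8&-10&-13&-31&5&7&1&2&19\\
p&&&&&&&5&6&5&4&20\\
B&&&&&&&10&13&8&7&56\\
B'&&&&&&&9&12&3&4&57
\end{array}
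\]
Only $n=1548$ passes both tests.
In that case \eqref{eq:B} and \eqref{eq:U} force $\ti113=19$ and $\ti331=0$,
and \eqref{eq:size} gives $\ti133=0$.
Now \eqref{eq:B} says $57=56+3\ti311$, which is impossible.

\medskip\noindent{\bf The array \lb{91,12}.}
By \eqref{eq:par}, $(p^1_{11},p^1_{12},p^1_{13})=(3,12,4)$
and $(p^1_{21},p^1_{22},p^1_{23})=(12,6,12)$.
Also $p^2_{11}=n_1p^1_{12}/n_2=8$.
Let $yz$ be an edge, let $T$ be the set of its three common neighbours,
and let $x\in T$. Then
\[
12=p^1_{12}=\ti121+\ti122+\ti123\le(p^1_{11}-1)+p^1_{22}+p^1_{13}=12.
\]
So $\ti121=2$ and $\ti122=6$ for every ordered triangle.
The first equality says that the common neighbours of any edge
are pairwise in relation $R_2$.
The second says that the eight vertices of
$Y=\{y,z\}\cup(R_2(y)\cap R_2(z))$ are adjacent to every vertex of $T$.
Since $p^2_{11}=8$, the set $Y$ consists of all common neighbours of $T$.
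Any edge inside $Y$ therefore leads to the same $T$ and the same $Y$,
so its ends have no other neighbours in $Y$.
Hence each vertex of $Y$ has at most one neighbour in $Y$.
The squared distance between the centroids of $T$ and $Y$ in $V_1$
is then at most
\[
\frac{m+2\theta_2}3+\frac{m+\theta_1+6\theta_2}8-2\theta_1
=\frac{76}{15}+\frac{129}{40}-\frac{42}5=-\frac{13}{120},
\]
a contradiction.

\medskip\noindent{\bf The array \lb{225,24}.}
By \eqref{eq:par}, $(p^3_{31},p^3_{32},p^3_{33})=(22,22,3)$.
Put $Z=3I-A_3$, $W=A_1-A_2$ and $H^\pm=Z\pm\sqrt{3/11}\,W$.
Then $G=\frac32J+\frac{15}2H^+$ and $K=\frac32J+\frac{15}2H^-$.
Let $x,y,z$ be pairwise in relation $R_3$.
From \eqref{eq:phi} with $c=\frac32$ we get $\sum H^+_xH^+_y=-15$,
and then $\sum H^+_xH^+_yH^-_z=3$.
Averaging over the two orders of $y$ and $z$ gives
\[
\sum H^+_x\bigl(Z_yZ_z-\tfrac3{11}W_yW_z\bigr)=3.
\]
Multiply by $11$ and separate the rational and irrational parts.
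It follows that the integers
\[
\sum Z_xZ_yZ_z=9-\ti333\qquad\text{and}\qquad
\sum W_xZ_yZ_z=\ti133-\ti233
\]
are divisible by $3$.
As $\ti133+\ti233+\ti333=p^3_{33}-1=2$,
we conclude that $\ti333=0$ and $\ti133=\ti233=1$.
This holds for each of the three vertices $x\in R_3(y)\cap R_3(z)$.
So $R_1$ induces a perfect matching on three vertices, which is absurd.

\medskip
Every array of Table~\ref{tab:three} is now excluded,
and Theorem~\ref{thm:main} is proved.\qed

\subsection{Infinite families}

The divisibility conditions also account for the three infinite families
of feasible arrays excluded in~\cite[Section~4.2]{GVW}.
The $5$-class family is \eqref{eq:five} with $r\equiv3\pmod4$.
The $4$-class family is \eqref{eq:four} with $c=m/r^2$, $b=m-r^2+1$
and $m,r$ odd. It has $n=2m^2\equiv2\pmod4$,
so it falls under Theorem~\ref{thm:main}(b).
The $3$-class family is $\{2r^2-1,2r^2-2,r^2+1;1,2,r^2-1\}$ with $r\ge3$ odd.
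Here $(\theta_1,\theta_2,\theta_3)=(2r-1,-1,-2r-1)$ and $n_1=mr(r+1)/2$.
Proposition~\ref{prop:local}(ii) applies with $d=2r$,
and $\beta/d=r(r^2+r-1)/2$ is not an integer.

\begin{thebibliography}{99}
\small

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CGS} P.~J.~Cameron, J.-M.~Goethals and J.~J.~Seidel,
The Krein condition, spherical designs, Norton algebras and permutation groups,
\emph{Indag. Math.} 40 (1978), 196--206.

\bibitem{CJ} K.~Coolsaet and A.~Juri\v{s}i\'c,
Using equality in the Krein conditions to prove nonexistence
of certain distance-regular graphs,
\emph{J. Combin. Theory Ser. A} 115 (2008), 1086--1095.

\bibitem{D} P.~Delsarte,
An algebraic approach to the association schemes of coding theory,
\emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{GV} A.~L.~Gavrilyuk and J.~Vidali,
On local spectra of classical distance-regular graphs with $b=2$,
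arXiv:2611.02986 (2026).

\bibitem{GVW} A.~L.~Gavrilyuk, J.~Vidali and J.~S.~Williford,
On few-class $Q$-polynomial association schemes:
feasible parameters and nonexistence results,
arXiv:1908.10081 (2019).

\bibitem{K} B.~G.~Kodalen, \emph{Cometric Association Schemes},
PhD thesis, Worcester Polytechnic Institute, 2019, arXiv:1905.06959.

\bibitem{MMW} W.~J.~Martin, M.~Muzychuk and J.~Williford,
Imprimitive cometric association schemes: constructions and analysis,
\emph{J. Algebraic Combin.} 25 (2007), 399--415.

\bibitem{S} S.~Suda,
Coherent configurations and triply regular association schemes
obtained from spherical designs, arXiv:0903.5169 (2009).

\bibitem{T87} P.~Terwilliger,
A characterization of $P$- and $Q$-polynomial association schemes,
\emph{J. Combin. Theory Ser. A} 45 (1987), 8--26.

\bibitem{T88} P.~Terwilliger,
Balanced sets and $Q$-polynomial association schemes,
\emph{Graphs Combin.} 4 (1988), 87--94.

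\end{thebibliography}

\end{document}
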